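\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\com}{\mathbin{\square}}
\newcommand{\diag}{\operatorname{diag}}

\title[Finite free commutators and differentiation]{Real-rootedness of finite free commutators under differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The finite free commutator of two real-rooted polynomials of degree $d$ is conjectured to be real-rooted. We prove this when one polynomial is the $\lfloor d/2\rfloor$th derivative of a real-rooted polynomial and the other is arbitrary. For every pair of real-rooted polynomials, we prove that the derivatives of the commutator of order at least $(d-1)/3$ are real-rooted. The full conjecture is not settled here.
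\end{abstract}

\maketitle

\section{Introduction}

This paper concerns an operation on polynomials that is believed to preserve real-rootedness. Let $p$ and $q$ be monic real-rooted polynomials of degree $d$. Let $A$ and $B$ be Hermitian matrices with these characteristic polynomials, and let $U$ be a Haar distributed unitary matrix. Marcus, Spielman and Srivastava \cite{MSS} identified the expected characteristic polynomials of $A+UBU^*$ and $AUBU^*$ with the convolutions of Walsh \cite{Wa} and Szeg\H{o} \cite{Sz}, whose effect on real zeros is classical. Much less is known about the \emph{finite free commutator}
$$
(p\com q)(x):=\bE\det\big(xI-i(AUBU^*-UBU^*A)\big),
$$
which is the polynomial counterpart of the free commutator of Nica and Speicher \cite{NS}.

\begin{problem}[Section 5 in \cite{CMP}]\label{pr1}
Is $p\com q$ real-rooted for all monic real-rooted polynomials $p$ and $q$ of degree $d$?
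\end{problem}

Campbell \cite{Ca} computed the coefficients of $p\com q$. Campbell, Morales and Perales \cite{CMP} conjectured that the answer to Problem \ref{pr1} is yes. They confirmed this under a factorization hypothesis on one of the two polynomials, and worked out hypergeometric examples. The corresponding questions were recently answered for the generalized rectangular convolution \cite{Pe}, and for the sum and the product of a matrix and its transpose \cite{CPP}.

We do not solve Problem \ref{pr1} in full. Our first result places no restriction on $p$ and $q$, but applies to the derivatives of $p\com q$.

\begin{theorem}\label{main}
Let $p$ and $q$ be monic real-rooted polynomials of degree $d$, and let $j$ be an integer with $(d-1)/3\le j\le d$. Then the $j$th derivative of $p\com q$ is real-rooted.
\end{theorem}

\begin{remark}
The $j$th derivative of a characteristic polynomial is proportional to the sum of the characteristic polynomials of the principal submatrices of order $d-j$. Thus Theorem \ref{main} says that a uniformly chosen principal submatrix of $i(AUBU^*-UBU^*A)$, of any fixed order $n\le(2d+1)/3$, has a real-rooted expected characteristic polynomial. Problem \ref{pr1} is the case $n=d$.
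\end{remark}

The derivatives may also be placed on one of the two arguments. In Section \ref{ders} we use this to give an affirmative answer to Problem \ref{pr1} for every $p$, provided that $q$ has a real-rooted antiderivative of order $\lfloor d/2\rfloor$.

\section{Proof of Theorem \ref{main}}

The proof rests on the symbol criterion of Borcea and Br\"and\'en for operators that preserve stability. A polynomial in $\bC[z_1,\dots,z_n]$ is \emph{stable} if it does not vanish when all variables lie in the open upper half-plane. Differentiating a stable polynomial, identifying variables, or giving a variable a real value produces a polynomial that is stable or identically zero. A real stable polynomial in one variable is real-rooted.

For a vector $\kappa$ of non-negative integers, let $\bC_\kappa[z_1,\dots,z_n]$ consist of the polynomials of degree at most $\kappa_i$ in $z_i$ for each $i$.

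\begin{theorem}[Theorem 1.1 in \cite{BB}]\label{BB}
Let $T:\bC_\kappa[z_1,\dots,z_n]\to\bC[x_1,\dots,x_m]$ be a linear operator. Suppose that its \emph{symbol}
$$
T\Big(\prod_{i=1}^n(z_i+w_i)^{\kappa_i}\Big)\in\bC[x_1,\dots,x_m,w_1,\dots,w_n]
$$
is stable. Then $T$ maps each stable polynomial to a stable polynomial or to zero.
\end{theorem}

We first express $p\com q$ in terms of matchings. Throughout, $(a)_k=a(a-1)\cdots(a-k+1)$ denotes the falling factorial. For $p(x)=\prod_{i=1}^d(x-a_i)$, put
$$
m_k(p):=\sum_M\prod_{\{i,j\}\in M}(a_i-a_j)^2,
\qquad
h_k(p):=\frac{k!}{(d)_{2k}}\,m_k(p),
$$
where $M$ runs over the sets of $k$ disjoint pairs in $\{1,\dots,d\}$. Both numbers are taken to be zero if $2k>d$. There are $(d)_{2k}/(2^kk!)$ such sets, so $h_k(p)$ is the average over $M$ of $\prod_{\{i,j\}\in M}\frac12(a_i-a_j)^2$. In particular $h_0(p)=1$ and $h_k(p)\ge0$.

Write $e_i(p)$ for the $i$th elementary symmetric function of the zeros of $p$. Walsh's convolution is
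\begin{equation}\label{walsh}
\begin{split}
(p\boxplus q)(x)&=\frac1{d!}\sum_{i=0}^dp^{(i)}(x)\,q^{(d-i)}(0)\\
&=\sum_{l=0}^d(-1)^l(d)_l\,x^{d-l}\sum_{i=0}^l\frac{e_i(p)\,e_{l-i}(q)}{(d)_i\,(d)_{l-i}}.
\end{split}
\end{equation}
Let $p^-(x)=(-1)^dp(-x)$. For $q=p^-$ the terms with odd $l$ cancel, and we obtain $(p\boxplus p^-)(x)=\sum_k\sigma_k(p)x^{d-2k}$, where
\begin{equation}\label{sigma}
\sigma_k(p)=(d)_{2k}\sum_{i=0}^{2k}(-1)^i\frac{e_i(p)\,e_{2k-i}(p)}{(d)_i\,(d)_{2k-i}}.
\end{equation}
In this notation, Campbell's formula (\cite{Ca}, see also \cite[Section 5]{CMP}) reads
\begin{equation}\label{camp}
(p\com q)(x)=\sum_{k=0}^{\lfloor d/2\rfloor}(-1)^k\sigma_k(p)\sigma_k(q)\,
\frac{k!\,(d)_k}{(d)_{2k}}\,\frac{d+1-k}{d+1}\,x^{d-2k}.
\end{equation}

\begin{lemma}\label{match}
If $2k\le d$, then
$$
\sigma_k(p)=(-1)^k\frac{m_k(p)}{(d)_k}=(-1)^k\frac{(d)_{2k}}{k!\,(d)_k}\,h_k(p).
$$
\end{lemma}

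\begin{proof}
As polynomials in $a_1,\dots,a_d$, both $\sigma_k$ and $m_k$ are symmetric, homogeneous of degree $2k$, and of degree at most two in each variable. Both are also unchanged when the same constant is added to all the $a_i$. For $\sigma_k$ this holds because $\boxplus$ commutes with translation in each argument, while $p$ and $p^-$ are translated in opposite directions.

Let $f$ be any polynomial with these properties. For $0\le i\le k$, let $c_i$ be the common coefficient of its monomials with $i$ exponents equal to two and $2k-2i$ exponents equal to one. The polynomial $\sum_j\partial f/\partial a_j$ is zero, and its coefficient of $a_1^2\cdots a_i^2\,a_{i+1}\cdots a_{2k-i-1}$ gives
$$
(d-2k+i+1)\,c_i+2(2k-2i-1)\,c_{i+1}=0,\qquad 0\le i<k.
$$
Hence $f$ is determined by $c_k$, the coefficient of $a_1^2\cdots a_k^2$.

For $f=m_k$, this coefficient counts the choices of distinct partners for $1,\dots,k$ among the other indices, so it equals $(d-k)_k$. For $f=\sigma_k$, only the term $i=k$ of \eqref{sigma} contributes, and the coefficient is
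$$
(-1)^k\frac{(d)_{2k}}{(d)_k^2}=(-1)^k\frac{(d-k)_k}{(d)_k}.
$$
The lemma follows.
\end{proof}

Since $(d+1-k)/(d+1)=(d)_k/(d+1)_k$, Lemma \ref{match} turns \eqref{camp} into the case $j=0$ of the next statement. The general case then follows from $(d)_{2k}(d-2k)_j=(d)_j(d-j)_{2k}$.

\begin{corollary}\label{formula}
Let $0\le j\le d$ and $n=d-j$. Then
$$
(p\com q)^{(j)}(x)=(d)_j\sum_{k=0}^{\lfloor n/2\rfloor}(-1)^k
\frac{(n)_{2k}}{k!\,(d+1)_k}\,h_k(p)\,h_k(q)\,x^{n-2k}.
$$
\end{corollary}

Let $\MM_r$ be the set of real sequences $\{\gamma_k\}_{k=0}^r$ with $\gamma_0=1$ such that all zeros of $\sum_{k=0}^r\binom rk\gamma_kt^k$ are real and negative. Here, and below, the constant polynomial $1$ is allowed. We shall need the following standard facts.

\begin{lemma}\label{facts}
Let $f(t)=\sum_{k=0}^rc_kt^k$ be a real polynomial with $c_0=1$.
\begin{enumerate}
\item Let $n\ge2r$. Then $\sum_{k=0}^r(-1)^kc_kx^{n-2k}$ is real-rooted if and only if $f$ has only negative zeros.
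\item \textup{(Szeg\H{o}, \cite{Sz}).} If $f$ has only negative zeros and $\{\gamma_k\}\in\MM_r$, then $\sum_{k=0}^r\gamma_kc_kt^k$ has only negative zeros.
\item If $r\le d$, then $\{(d)_k/(d+1)_k\}_{k=0}^r\in\MM_r$.
\end{enumerate}
\end{lemma}

For (1), note that the polynomial in question is $x^nf(-x^{-2})$. For (3), the relevant polynomial is $(1+t)^{r-1}\big(1+(1-\frac r{d+1})t\big)$.

We will split the coefficients in Corollary \ref{formula} into a factor depending on $p$ and a factor depending on $q$, and then apply Lemma \ref{facts} (2). Combining the theorems of Walsh and Szeg\H{o} in this way is the approach of \cite{CMP}. Our task is to find a splitting that works for all $p$ and $q$.

\subsection{The factor depending on $p$}

For $n=d$, the next lemma is Walsh's theorem applied to $p\boxplus p^-$.

\begin{lemma}\label{first}
Let $p$ be monic and real-rooted of degree $d$, and let $0\le n\le d$. Then
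$$
\sum_{k=0}^{\lfloor n/2\rfloor}\frac{(n)_{2k}}{k!\,(n)_k}\,h_k(p)\,t^k
$$
has only negative zeros.
\end{lemma}

\begin{proof}
For $S\subseteq\{1,\dots,d\}$ put $p_S(x)=\prod_{i\in S}(x-a_i)$, and consider
$$
P(u,v)=\sum_{|S|=n}p_S(u)\,p_S^-(v).
$$
If $u$ and $v$ lie in the upper half-plane, then so do the numbers
$$
z_i=\Big(\frac1{u-a_i}+\frac1{v+a_i}\Big)^{-1}=\frac{(u-a_i)(v+a_i)}{u+v},
$$
and $P(u,v)=(u+v)^ne_n(z_1,\dots,z_d)$. The elementary symmetric polynomial $e_n$ is stable, since it arises from $\prod_i(z_0+z_i)$ by differentiating in $z_0$ and setting $z_0=0$. Therefore $P$ is stable.

Define $W:\bC_{(n,n)}[u,v]\to\bC[x]$ by
$$
(Wf)(x)=\frac1{n!}\sum_{i=0}^n(\partial_u^i\partial_v^{n-i}f)(x,0).
$$
Its symbol is $(x+w_1+w_2)^n$, which is stable. By Theorem \ref{BB}, the non-zero polynomial
$$
WP=\sum_{|S|=n}p_S\boxplus p_S^-
$$
is real-rooted. Every set of $k$ disjoint pairs is contained in the same number of sets $S$, so the average of $h_k(p_S)$ over $S$ is $h_k(p)$ when $2k\le n$. Lemma \ref{match}, applied in degree $n$, now gives
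$$
(WP)(x)=\binom dn\sum_{k=0}^{\lfloor n/2\rfloor}(-1)^k\frac{(n)_{2k}}{k!\,(n)_k}\,h_k(p)\,x^{n-2k},
$$
and Lemma \ref{facts} (1) completes the proof.
\end{proof}

\subsection{The factor depending on $q$}

The numbers $m_k$ can be produced by a differential operator in three variables $X_0,X_1,X_2$. Write $\partial_i=\partial/\partial X_i$, and for $b\in\bR$ set
$$
\ell(b)=X_0+2bX_1+b^2X_2,\qquad \Delta=\partial_0\partial_2-\tfrac14\partial_1^2.
$$
Suppose that $Y_i=\ell(b_i)+t_i$ for $1\le i\le N$, where the $t_i$ do not depend on $X_0,X_1,X_2$. The product rule gives
\begin{equation}\label{rules}
\partial_0\prod_{l}Y_l=\sum_i\prod_{l\ne i}Y_l,
\qquad
\Delta\prod_{l}Y_l=\sum_{i<j}(b_i-b_j)^2\prod_{l\ne i,j}Y_l.
\end{equation}
With a further variable $\tau$, define
$$
D_N=N\partial_0+(\tau-X_2)\Delta.
$$

We show that $D_N$ becomes a stability preserver once the $N$ linear forms $\ell(b_i)$ are exchanged for $N-1$ new ones. These come from compressing a diagonal matrix to the orthogonal complement of the all-ones vector. The same compression is used by Pereira \cite{Pr} to realize the derivative of a characteristic polynomial.

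\begin{lemma}\label{step}
Let $N\ge2$ and $b_1,\dots,b_N\in\bR$. Let $G(y_1,\dots,y_N,\tau)$ be stable or zero, and of degree at most one in each $y_i$. Then there are $b_1',\dots,b_{N-1}'\in\bR$ and a polynomial $\widetilde G(y_1',\dots,y_{N-1}',\tau)$, stable or zero and of degree at most one in each $y_i'$, such that
\begin{equation}\label{inter}
D_N\,G\big(\ell(b_1),\dots,\ell(b_N),\tau\big)
=\widetilde G\big(\ell(b_1'),\dots,\ell(b_{N-1}'),\tau\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $B=\diag(b_1,\dots,b_N)$ and $e=N^{-1/2}(1,\dots,1)^T$. Choose a real $N\times(N-1)$ matrix $R$ whose columns form an orthonormal basis of $e^\perp$ and for which
$$
B':=R^TBR=\diag(b_1',\dots,b_{N-1}')
$$
is diagonal. Let $\rho_1,\dots,\rho_N\in\bR^{N-1}$ be the columns of $R^T$, and put
$$
\beta=R^TBe=N^{-1/2}\sum_ib_i\rho_i.
$$
Note that $\sum_i\rho_i=0$.

Define a $\bC[\tau]$-linear operator $T$, on the polynomials of degree at most one in each $y_i$, by
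\begin{equation}\label{symb}
T\Big(\prod_{i=1}^N(y_i+t_i)\Big)
=N^2\det\Big(\diag(y_1',\dots,y_{N-1}')+\sum_{i=1}^Nt_i\rho_i\rho_i^T+\tau\beta\beta^T\Big).
\end{equation}
Each $t_i$ and each $y_i'$ multiplies a matrix of rank one, so the right-hand side has degree at most one in each of these variables. Hence $T$ is well defined by comparing coefficients of monomials in $t_1,\dots,t_N$.

When all variables lie in the upper half-plane, the matrix in \eqref{symb} has positive definite imaginary part and is therefore invertible. On polynomials of degree at most $K$ in $\tau$, the symbol of $T$ is $(\tau+w)^K$ times \eqref{symb}, so it is stable. By Theorem \ref{BB}, $\widetilde G:=TG$ is stable or zero.

By linearity, it is enough to verify \eqref{inter} for $G=\prod_i(y_i+t_i)$. Put $Y_i=\ell(b_i)+t_i$. From $RR^T=I-ee^T$ we get $R^TB^2R=B'^2+\beta\beta^T$, and thus
\begin{align*}
\sum_iY_i\rho_i\rho_i^T&=R^T\diag(Y_1,\dots,Y_N)R\\
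&=\diag\big(\ell(b_1'),\dots,\ell(b_{N-1}')\big)+\sum_it_i\rho_i\rho_i^T+X_2\beta\beta^T.
\end{align*}
The right-hand side of \eqref{inter} is therefore
\begin{equation}\label{cb}
N^2\det\Big(\sum_iY_i\rho_i\rho_i^T+(\tau-X_2)\beta\beta^T\Big).
\end{equation}

We expand \eqref{cb} by the Cauchy--Binet formula. The determinant of the vectors $\rho_l$, $l\ne i$, is the minor complementary to the entry $N^{-1/2}$ in the orthogonal matrix $(R\ e)$, so its square is $1/N$. Modulo the vectors $\rho_l$ with $l\ne i,j$, we have $\rho_j\equiv-\rho_i$ and hence $\beta\equiv N^{-1/2}(b_i-b_j)\rho_i$. So the determinant of $\beta$ together with these vectors has square $(b_i-b_j)^2/N^2$. Consequently \eqref{cb} equals
$$
N\sum_i\prod_{l\ne i}Y_l+(\tau-X_2)\sum_{i<j}(b_i-b_j)^2\prod_{l\ne i,j}Y_l,
$$
which is $D_N\prod_lY_l$ by \eqref{rules}.
\end{proof}

Iterating Lemma \ref{step} supplies the multipliers that we need.

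\begin{lemma}\label{second}
Let $q$ be monic and real-rooted of degree $d$, and let $r,s\ge0$ be integers with $r+s\le d$. Then
$$
\Big\{\frac{(s)_k}{(d)_k}\,h_k(q)\Big\}_{k=0}^r\in\MM_r.
$$
\end{lemma}

\begin{proof}
The case $r=0$ is trivial, so assume $r\ge1$. Let $b_1,\dots,b_d$ be the zeros of $q$, and put
$$
\Phi=\prod_{i=1}^d\ell(b_i),\qquad F_s=D_{d-s+1}\cdots D_{d-1}D_d\,\Phi.
$$
Apply Lemma \ref{step} $s$ times, starting from $G=y_1\cdots y_d$. This expresses $F_s$ as a polynomial in $\tau$ and $d-s$ forms of the type $\ell(b)$, and this polynomial is stable or zero. At $(X_0,X_1,X_2)=(y,0,0)$ all these forms equal $y$. Hence $F_s(y,0,0)$ is stable or zero as a polynomial in $y$ and $\tau$.

To compute it, write $\eta=\tau-X_2$. We claim that
\begin{equation}\label{Fs}
F_s=\sum_{k=0}^s\binom sk\frac{(d-k)!}{(d-s)!}\,\eta^k\,\partial_0^{s-k}\Delta^k\Phi.
\end{equation}
This is clear for $s=0$. For any polynomial $f$ we have $\Delta(\eta^kf)=\eta^k\Delta f-k\eta^{k-1}\partial_0f$, and so
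$$
D_{d-s}(\eta^kf)=(d-s-k)\,\eta^k\partial_0f+\eta^{k+1}\Delta f.
$$
The step from $s$ to $s+1$ in \eqref{Fs} thus amounts to
$$
(d-s-k)\binom sk+(d-k+1)\binom s{k-1}=(d-s)\binom{s+1}k.
$$
This follows from Pascal's rule and the identity $k\binom sk=(s-k+1)\binom s{k-1}$.

By \eqref{rules},
$$
(\Delta^k\Phi)(y,0,0)=k!\,m_k(q)\,y^{d-2k}=(d)_{2k}\,h_k(q)\,y^{d-2k}.
$$
Substituting in \eqref{Fs}, we find
$$
F_s(y,0,0)=\Big(\frac{d!}{(d-s)!}\Big)^2\sum_{k=0}^{d-s}\binom{d-s}k\frac{(s)_k}{(d)_k}\,h_k(q)\,\tau^ky^{d-s-k}.
$$
Now differentiate $d-s-r$ times with respect to $y$ and set $y=1$. The result is a positive multiple of
$$
\sum_{k=0}^r\binom rk\frac{(s)_k}{(d)_k}\,h_k(q)\,\tau^k.
$$
This polynomial has constant term $1$, so it is non-zero and therefore real-rooted. Its coefficients are non-negative, so its zeros are negative.
\end{proof}

We can now prove Theorem \ref{main}. Put $n=d-j$ and $r=\lfloor n/2\rfloor$. The hypothesis $3j\ge d-1$ means that $n\le2j+1$. Hence $r\le j$, that is, $r+n\le d$. The coefficients in Corollary \ref{formula} factor as
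\begin{equation}\label{split}
\frac{(n)_{2k}\,h_k(p)\,h_k(q)}{k!\,(d+1)_k}
=\frac{(n)_{2k}\,h_k(p)}{k!\,(n)_k}\cdot\frac{(n)_k\,h_k(q)}{(d)_k}\cdot\frac{(d)_k}{(d+1)_k},
\qquad 0\le k\le r.
\end{equation}
By Lemma \ref{first}, the first factors are the coefficients of a polynomial of degree at most $r$ with only negative zeros. The second factors form a sequence in $\MM_r$, by Lemma \ref{second} with $s=n$. So do the third factors, by Lemma \ref{facts} (3). Two applications of Lemma \ref{facts} (2) show that the polynomial with coefficients \eqref{split} has only negative zeros. By Lemma \ref{facts} (1), $(p\com q)^{(j)}$ is real-rooted. \hfill$\Box$

\section{Commutators with a derivative}\label{ders}

The same two lemmas give real-rootedness of $p\com q$ itself when $q$ can be integrated sufficiently many times within the class of real-rooted polynomials. Fewer integrations are needed when $p$ has a zero of high multiplicity.

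\begin{theorem}\label{der}
Let $p$ and $q$ be monic real-rooted polynomials of degree $d$. Suppose that $q$ is the $j$th derivative of a real-rooted polynomial, and that
\begin{enumerate}
\item $j\ge\lfloor d/2\rfloor$, or
\item $p$ has a zero of multiplicity at least $d-j$.
\end{enumerate}
Then $p\com q$ is real-rooted.
\end{theorem}

\begin{proof}
Write $q=Q^{(j)}/(D)_j$, where $Q$ is monic and real-rooted of degree $D=d+j$. Then $e_i(q)/(d)_i=e_i(Q)/(D)_i$ for $0\le i\le d$. By \eqref{sigma}, $\sigma_k(q)/(d)_{2k}=\sigma_k(Q)/(D)_{2k}$ whenever $2k\le d$, and Lemma \ref{match} gives
$$
h_k(q)=\frac{(d)_k}{(D)_k}\,h_k(Q),\qquad 2k\le d.
$$
Let $r=\min(j,\lfloor d/2\rfloor)$, so that $r+d\le D$. Lemma \ref{second}, applied to $Q$ with $s=d$, shows that $\{h_k(q)\}_{k=0}^r\in\MM_r$.

We also have $h_k(p)=0$ for $k>r$. This is immediate in case (1). In case (2), any set of more than $j$ disjoint pairs contains a pair of equal zeros of $p$. Therefore
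$$
\sum_k\frac{(d)_{2k}}{k!\,(d)_k}\,h_k(p)\,t^k
$$
has degree at most $r$, and it has only negative zeros by Lemma \ref{first}. By Lemma \ref{facts} (2) and (3), the zeros remain negative when the $k$th coefficient is multiplied by $h_k(q)\,(d)_k/(d+1)_k$. The theorem now follows from Lemma \ref{facts} (1) and the formula for $p\com q$ in Corollary \ref{formula}.
\end{proof}

\begin{remark}
Case (1) applies when $q$ is the expected characteristic polynomial of the $d\times d$ corner of a randomly rotated Hermitian matrix of order at least $\lfloor3d/2\rfloor$, whatever the spectrum of that matrix. It also applies to the monic Jacobi polynomials with parameters $\alpha,\beta>\lfloor d/2\rfloor-1$, because $P_d^{(\alpha,\beta)}$ is proportional to the $j$th derivative of $P_{d+j}^{(\alpha-j,\beta-j)}$.
\end{remark}

\begin{remark}
The splitting \eqref{split} with $n=d$ cannot settle Problem \ref{pr1}, since $\{h_k(q)\}$ need not lie in $\MM_{\lfloor d/2\rfloor}$. For $q(x)=x^2(x-1)^2$ we have $h_1(q)=1/3$ and $h_2(q)=1/6$, and the polynomial $1+\frac23t+\frac16t^2$ has non-real zeros. The same example shows that the bound $r+s\le d$ in Lemma \ref{second} cannot be replaced by $r+s\le d+1$. Indeed, $r=s=2$ gives $(1+t/6)^2$, whereas $r=2$ and $s=3$ give $1+\frac12t+\frac1{12}t^2$, which has non-real zeros.
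\end{remark}

\end{document}
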